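\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the universal inequalities for
Schr\"odinger operators on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
We give a short, self-contained proof of the inequalities of Yang type that
El~Soufi, Harrell, and Ilias obtained for Schr\"odinger operators on compact
submanifolds of Euclidean space, with or without boundary. One finite sum of
nonnegative terms is bounded below by the variational principle and above by
Bessel's inequality, and the theorem is the comparison of these two bounds.
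No commutator lemma, sum rule, or corrected trial function is needed.

The argument also accounts for equality on spheres, and it applies to
manifolds with spherical eigenmaps and to the Kohn Laplacian.
}
\end{abstract}

\section{Introduction}

Payne, P\'olya, and Weinberger \cite{PPW} discovered that the first $k$
Dirichlet eigenvalues of a Euclidean domain control the next one, whatever the
shape of the domain. Their bound was strengthened by Hile and Protter \cite{HP}
and then by Yang \cite{Y}. On a submanifold, Yang's inequality acquires a term
involving the mean curvature. This was shown for hypersurfaces by Harrell
\cite{H}, and in any codimension by El~Soufi, Harrell, and Ilias
\cite[Theorem~2.1]{EHI} (see also \cite{CC} for the Laplacian). The purpose of
this note is to simplify the proof of the latter theorem.

In \cite{EHI} the spectral part of the work is done by a quoted lemma on
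commutators, for which two kinds of proof are in use. The first goes back to
Yang (see \cite{A,AH1,AH2}). Products of coordinates and eigenfunctions are
corrected so as to be orthogonal to the first $k$ eigenfunctions, their Rayleigh
quotients are estimated by a sharpened Cauchy--Schwarz inequality, and weights
are chosen to make the correction terms cancel. The second, the shortest known
to us, is due to Harrell and Stubbe \cite{HS1} (see also \cite{LP,HS2,St}).
Sum rules for the first and second commutators are combined into an exact
identity containing a double series over the spectrum. One block of this series
cancels by antisymmetry, and the remainder is shown to have a sign.

Our starting point is instead the finite sum
$$
\sum_{i,j=1}^k(\lambda_{k+1}-\lambda_i)^2(\lambda_{k+1}-\lambda_j)
\left|\int_M u_iu_jX\right|^2,
$$
where $X$ is the immersion and the $u_i$ are the eigenfunctions. Summation in
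$j$ gives a lower bound, by the variational principle. Summation in $i$ gives an
upper bound, by Bessel's inequality. The statement that the lower bound does not
exceed the upper bound is precisely the desired inequality.

The ingredients are classical. The functions $u_iX$ come from \cite{PPW}, the
two integrals (\ref{integrals}) are computed as in \cite{H,EHI}, and the
symmetry of $\int_M u_iu_jX$ also lies behind the cancellations in
\cite{Y,HS1}. Summing the variational principle over uncorrected trial functions
is an idea of Kr\"oger \cite{K}, developed into the averaged variational
principle in \cite{HS3,EHIS}. Our contribution is only the two-sided estimate
(\ref{chain}), which we have not seen elsewhere. Its relation to the
Harrell--Stubbe identity is described in Remark~\ref{compare}.

Throughout, $M$ is a compact Riemannian manifold of dimension $n$, with or
without boundary. It may also be a relatively compact domain, with arbitrary
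boundary, in a larger manifold on which the immersion is defined. For a bounded
measurable real function $q$, we consider
$$
H=-\Delta+q\qquad\hbox{on}\qquad
\mathcal D=\{u\in H^1_0(M):\Delta u\in L^2(M)\}.
$$
Here $H^1_0(M)$ is the closure in $H^1$ of the smooth functions compactly
supported in the interior, so the Dirichlet condition is imposed weakly whenever
there is a boundary. The operator $H$ is self-adjoint, with eigenvalues
$\lambda_1\le\lambda_2\le\cdots$ and an orthonormal basis of real eigenfunctions
$u_1,u_2,\dots$. It acts componentwise on $\R^m$-valued functions, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M,\R^m)$.

\section{Submanifolds of $\R^m$}

Let $X=(X_1,\dots,X_m):M\to\R^m$ be an isometric immersion, and let $h$ be its
mean curvature vector, normalized as the trace of the second fundamental form.
Tangent vectors are regarded as vectors of $\R^m$ by means of $dX$. The only
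geometric facts we use are that $\sum_\alpha|\nabla X_\alpha|^2=n$ and that
$\Delta X=h$ is normal to $M$.

\begin{theorem}[El~Soufi, Harrell, and Ilias]\label{main}
For $k\ge1$, put
\begin{align*}
\delta_i&=\int_M\Big(\frac{|h|^2}{4}-q\Big)u_i^2,\\
A_{nk}&=\Big(1+\frac2n\Big)\frac1k\sum_{i=1}^k\lambda_i
+\frac2n\,\frac1k\sum_{i=1}^k\delta_i,\\
D_{nk}&=A_{nk}^2-\Big(1+\frac4n\Big)\frac1k\sum_{i=1}^k\lambda_i^2
-\frac4n\,\frac1k\sum_{i=1}^k\lambda_i\delta_i .
\end{align*}
Then
\begin{enumerate}
\item[(I)] $\displaystyle n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2
\le4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i+\delta_i)$,
\item[(II)] $A_{nk}-\sqrt{D_{nk}}\le\lambda_{k+1}\le A_{nk}+\sqrt{D_{nk}}$,
\item[(III)] $D_{nk}\ge0$.
\end{enumerate}
\end{theorem}

The proof also shows when (I) is sharp. In particular, it replaces the computer
algebra used for the sphere in \cite[Corollary~2.4]{EHI}.

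\begin{corollary}\label{equality}
Equality holds in {\rm(I)} if and only if $\int_M u_iu_jX=0$ whenever
$\lambda_i<\lambda_{k+1}<\lambda_j$. This is the case for every $k$ on the
standard sphere $\mathbb S^n\subset\R^{n+1}$ when $q$ is constant.
\end{corollary}

\begin{proofof}{Theorem~\ref{main}}
Write $T=\lambda_{k+1}-H$, $t_i=\lambda_{k+1}-\lambda_i$, and $f_i=u_iX$.
Since $X$, $dX$, and $h$ are bounded, the product rule shows that
$f_i\in\mathcal D^m$ and
\begin{equation}\label{product}
Tf_i=t_if_i+v_i,\qquad\hbox{where}\quad v_i=u_ih+2\nabla u_i .
\end{equation}
An integration by parts and the orthogonality of $h$ and $\nabla u_i$ give,
respectively,
\begin{equation}\label{integrals}
\begin{aligned}
\langle f_i,v_i\rangle
&=\sum_\alpha\int_M X_\alpha\,{\rm div}(u_i^2\nabla X_\alpha)
=-\sum_\alpha\int_M u_i^2|\nabla X_\alpha|^2=-n,\\
\|v_i\|^2&=\int_M\big(|h|^2u_i^2+4|\nabla u_i|^2\big)=4(\lambda_i+\delta_i).
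\end{aligned}
\end{equation}
(There is no boundary term, because both integrals in the first line depend
continuously on $u_i\in H^1_0(M)$.)

The coefficient of $f_i$ along $u_j$ is the vector $a_{ij}=\int_M u_iu_jX$,
and that of $Tf_i$ is $t_ja_{ij}$. Therefore
\begin{equation}\label{two}
\langle Tf_i,f_i\rangle\le\sum_{j=1}^k t_j|a_{ij}|^2
\qquad\hbox{and}\qquad
\sum_{j=1}^k t_j^2|a_{ij}|^2\le\|Tf_i\|^2 .
\end{equation}
The first inequality holds because $T\le0$ on the orthogonal complement of its
eigenfunctions $u_1,\dots,u_k$, and the second is Bessel's inequality. As
$t_1,\dots,t_k\ge0$ and $a_{ij}=a_{ji}$, it follows that
\begin{equation}\label{chain}
\sum_{i=1}^k t_i^2\langle Tf_i,f_i\rangle
\le\sum_{i,j=1}^k t_i^2t_j|a_{ij}|^2
\le\sum_{j=1}^k t_j\|Tf_j\|^2 .
\end{equation}
Subtracting the left member from the right, and using (\ref{product}) and
(\ref{integrals}), we find
\begin{equation}\label{end}
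0\le\sum_{i=1}^k t_i\langle t_if_i+v_i,\,v_i\rangle
=\sum_{i=1}^k t_i\big(4(\lambda_i+\delta_i)-nt_i\big).
\end{equation}
This is (I). After division by $nk$ and completion of the square in
$\lambda_{k+1}$, it reads $(\lambda_{k+1}-A_{nk})^2\le D_{nk}$, which gives
(III) and (II).
\end{proofof}

\begin{proofof}{Corollary~\ref{equality}}
By Parseval's identity, the amounts lost in the two inequalities of
(\ref{chain}) are
\begin{equation}\label{losses}
\sum_{i\le k<j}t_i^2\,|t_j|\,|a_{ij}|^2
\qquad\hbox{and}\qquad
\sum_{i\le k<j}t_i\,t_j^2\,|a_{ij}|^2 .
\end{equation}
Each vanishes exactly when $a_{ij}=0$ for all $i,j$ with $t_i>0>t_j$.

On the sphere, let $\lambda_{k+1}$ correspond to the spherical harmonics of
degree $\ell$. If $\lambda_i<\lambda_{k+1}$, then $u_iX_\alpha$ is the
restriction of a polynomial of degree at most $\ell$, and hence a sum of
spherical harmonics of degree at most $\ell$. It is thus orthogonal to every
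$u_j$ with $\lambda_j>\lambda_{k+1}$.
\end{proofof}

\begin{remark}\label{compare}\rm
The two losses in (\ref{losses}) add up to
$$
\sum_{i\le k<j}(\lambda_{k+1}-\lambda_i)(\lambda_j-\lambda_{k+1})
(\lambda_j-\lambda_i)\,|a_{ij}|^2 ,
$$
which is, up to sign, the remainder in the Harrell--Stubbe identity
\cite{HS1,HS2} at the point $\lambda_{k+1}$. That identity thus carries more
information than (\ref{chain}), and the criterion of Corollary~\ref{equality}
can be read from it as well. The simplification is that Theorem~\ref{main} can
be reached without deriving the identity. The proof above uses no matrix
elements of commutators and no infinite series, and its only double sum is
estimated as it stands, without being factored, split, or cancelled.
For a proof of equality on all compact symmetric spaces of rank one, based on
their explicit spectra, see \cite{PS}.
\end{remark}

\section{Spherical eigenmaps and the Kohn Laplacian}

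No geometry was used in (\ref{two}) and (\ref{chain}). Replace $X$ by any
bounded $\R^m$-valued function $G$ such that the components of $f_i=u_iG$ lie in
the domain of $H$, and define $v_i=(\lambda_i-H)f_i$. The inequality in
(\ref{end}) then still holds:
\begin{equation}\label{general}
-\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\langle f_i,v_i\rangle
\le\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\|v_i\|^2 .
\end{equation}
For scalar $G$, this proves the lemma of \cite{HS1,AH1} quoted in \cite{EHI}.
We close with its two other applications in that article, making the same
choices of $G$.

Suppose first that $G$ is an eigenmap into a sphere, so that $|G|=1$ and
$-\Delta G=\lambda G$ with $\lambda>0$. Then $G\cdot dG=0$, $|dG|^2=\lambda$, and
$v_i=-\lambda u_iG+2\,dG(\nabla u_i)$. Hence $\langle f_i,v_i\rangle=-\lambda$
and $\|v_i\|^2\le\lambda^2+4\lambda\int_M|\nabla u_i|^2$, and (\ref{general})
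yields \cite[Theorem~4.1(I)]{EHI}:
$$
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)
\Big(\lambda+4\lambda_i-4\int_Mqu_i^2\Big).
$$

Next, let $H=-\sum_{\alpha=1}^n(U_\alpha^2+V_\alpha^2)$ be the Kohn Laplacian,
with Dirichlet conditions, on a bounded domain of the Heisenberg group, where
$U_\alpha=\partial_{x_\alpha}+\frac12y_\alpha\partial_s$ and
$V_\alpha=\partial_{y_\alpha}-\frac12x_\alpha\partial_s$. For
$G(x,y,s)=(x,y)\in\R^{2n}$, the components of $v_i$ are $2U_\alpha u_i$ and
$2V_\alpha u_i$. Thus $\|v_i\|^2=4\lambda_i$, while
$\langle f_i,v_i\rangle=-2n$ by integration by parts. Inequality
(\ref{general}) becomes \cite[Theorem~5.1(I)]{EHI}:
$$
n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
2\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
$$

\end{document}
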